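\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{A short proof of concentration on minimal submanifolds\\ for a singularly perturbed Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc abstract}. Mahmoudi and Malchiodi proved that the Neumann problem for $-\e^2\D u+u=u^p$ in a smooth bounded domain $\Om\subseteq\R^N$ has solutions concentrating along any non-degenerate minimal submanifold $K$ of $\pa\Om$ of dimension $k\in\{1,\dots,N-2\}$, when $1<p<\frac{N-k+2}{N-k-2}$. We give a short and complete proof. The spectral analysis of the linearized operator is replaced by a Rellich identity and two test functions, and no curvature terms have to be computed. We also show that the translation of the limit profile which arises in the construction cannot be avoided in general.

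\begin{center}
{\it Key Words:} Singular Perturbations, Minimal Submanifolds, Resonance, Rellich Identity.

\medskip
{\bf AMS subject classification: 35B25, 35B34, 35J61, 53A10}
\end{center}

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\tag{$P_\e$}\label{P}
\begin{cases}
-\e^2\D u+u=u^p & \text{in }\Om,\\
\frac{\pa u}{\pa\nu}=0 & \text{on }\pa\Om,\\
u>0 & \text{in }\Om.
\end{cases}
\end{equation}
Here $\Om\subseteq\R^N$ is a smooth bounded domain with inner unit normal $\nu$, $p>1$, and $\e>0$ is small.

Problem \eqref{P} describes steady states in models of chemotaxis and of biological pattern formation, see \cite{ni}. Solutions concentrating at points have been studied since \cite{lnt,nt91,nt93}. For sets of positive dimension, in domains without symmetry, Malchiodi and Montenegro \cite{mm1,mm2} obtained concentration at the whole boundary, and Malchiodi \cite{mal} at closed non-degenerate geodesics of $\pa\Om$ when $N=3$. Submanifolds of $\pa\Om$ of arbitrary dimension were treated by Mahmoudi and Malchiodi \cite{MM}. Our purpose is to give a simpler proof of their theorem.

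Let $K\subseteq\pa\Om$ have dimension $k$, let $n=N-k-1$, and let $NK$ be the normal bundle of $K$ in $\pa\Om$. We call coordinates $(\bar y,\zeta)\in\R^k\times\overline{\R^{n+1}_+}$ on $\overline\Om$, centered at $q\in K$, {\em adapted} if they are orthonormal at $q$, the points $(\bar y,0)$ parameterize $K$, and $\pa/\pa\zeta_{n+1}=\nu$ at $q$. Writing $\zeta=(\zeta',\zeta_{n+1})$, they identify $N_qK$ with the space of the variables $\zeta'$. We denote by $w$ the positive radial solution in $H^1(\R^{n+1})$ of
\begin{equation}\label{w}
-\D w+w=w^p .
\end{equation}

\begin{thm}\label{main}
Let $\Om\subseteq\R^N$, $N\ge3$, be a smooth bounded domain and $K$ a compact embedded non-degenerate minimal submanifold of $\pa\Om$ of dimension $k\in\{1,\dots,N-2\}$. Let $1<p<\frac{N-k+2}{N-k-2}$ (any $p>1$ if $k=N-2$). There are $C>0$, a smooth section $\Phi_0$ of $NK$ and a set $\cG\subseteq(0,1)$, depending only on $\Om$, $K$ and $p$, with the following properties. One has $|(0,\delta)\setminus\cG|\le C\delta^2$ for all $\delta\in(0,1)$, so that $\cG$ contains sequences $\e_j\to0$. For each $\e\in\cG$ problem \eqref{P} has a solution $u_\e$ with
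\begin{equation}\label{decay}
u_\e(x)\le Ce^{-\frac{\dist(x,K)}{C\e}},\qquad x\in\Om .
\end{equation}
Finally, for every $q\in K$, all adapted coordinates at $q$ and every integer $m$,
\begin{equation}\label{profile}
u_\e(0,\e\zeta)\longrightarrow w(\zeta'-\Phi_0(q),\zeta_{n+1})\quad\text{in }C^m_{loc}(\overline{\R^{n+1}_+})\quad\text{as }\e\to0,\ \e\in\cG .
\end{equation}
\end{thm}

\begin{rems}
(a) In \cite[Theorem 1.1]{MM} the limit in \eqref{profile} is written as $w(\zeta)$. This has to be understood up to a translation in $\zeta'$, since the leading term of the solutions built there is also shifted by a section $\Phi_0$. The limit is exactly $w$ if the origin is moved from $q$ to $\exp_q^{\pa\Om}(\e\Phi_0(q))$. With the origin kept at $q$, the centered statement is false in general: in Proposition \ref{example} we exhibit $\Om$ and $K$ for which no sequence of solutions satisfies it.

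(b) The exponent may be supercritical in $\R^N$. The proof is the same for all admissible $p$.
\end{rems}

Like \cite{mm1,mm2,mal,MM}, we construct approximate solutions with an error $O(\e^{I+1})$, for any $I$, and correct them by a contraction argument. This works as soon as the inverse of the linearized operator $L_\e$ is bounded by a negative power of $\e$ independent of $I$, and the difficulty is to obtain such a bound. Roughly, $L_\e=-\e^2\D_K+\cL$, where $\cL$ is the linearization of \eqref{w} in the normal variables. The negative eigenvalue of $\cL$ produces eigenvalues of $L_\e$ which cross zero as $\e$ varies. The kernel of $\cL$ produces eigenvalues of order $\e^2$, which hardly move. In \cite[Sections 4--6]{MM} the two families are separated by means of a model operator, approximate eigenfunctions, and a splitting of the function space by frequencies. Kato's theorem and the asymptotics of the Morse index then yield spectral gaps.

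We do not separate the two families. Let $\phi$ be a normalized eigenfunction of $L_\e$ whose eigenvalue satisfies $|\lambda|\le\e^3$, let $D$ be the derivative along $K$, and let $P$ be the projection onto $\ker\cL$ in each normal fiber. Up to a cutoff, we prove that
\begin{equation}\label{three}
\begin{gathered}
\e\frac{d\lambda}{d\e}=2\e^2\|D\phi\|^2+o(1),\\
\|\phi-P\phi\|^2\le C\e^2\|D\phi\|^2+o(1),\qquad
\|P\phi\|^2\le C\|\phi-P\phi\|+o(1).
\end{gathered}
\end{equation}
The first relation is a Rellich identity \cite{rel} for the dilations normal to $K$. The other two follow by testing the eigenvalue equation once each: with a function obtained by inverting $\cL$, and with one obtained by inverting the Jacobi operator of $K$. Together they give $\e\,d\lambda/d\e\ge c>0$. So every eigenvalue passes quickly through zero, and most values of $\e$ are far enough from resonance.

The general scheme is due to Malchiodi and Montenegro. The ansatz for the approximate solutions is that of \cite{mal,MM}, where their derivatives in the normal variables are also used, to build approximate eigenfunctions. The final remark of \cite{MM}, for which the authors thank F.~Pacard, suggests that a rough lower bound on $d\lambda/d\e$ might be enough. It is not carried out there, and the authors expect most of the delicate estimates to remain. Our selection of $\e$ from such a bound follows \cite{mmp} and Pacard, Pacella and Sciunzi \cite{pps}. The latter give a short treatment of a Dirichlet problem in thin tubes, where the normal operator has no kernel. Later papers on related problems with a kernel use an expansion of the quadratic form of $L_\e$, as in \cite{dmm}, or the infinite-dimensional reduction of \cite{dkw}, as in \cite{msy}. What is new here, to our knowledge, is the argument \eqref{three}, together with Proposition \ref{example}. We also shorten the construction of the approximate solutions, by letting the Jacobi operator appear as the linearized mean curvature instead of expanding the metric to second order.

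Section \ref{s:geom} contains the geometric preliminaries and Section \ref{s:app} the approximate solutions. In Section \ref{s:lin} we prove \eqref{three} and select $\e$. Section \ref{s:pf} contains the proof of Theorem \ref{main} and the example.

\begin{center}{\bf Notation and conventions}\end{center}

\noindent - The indices $a,b$ run from $1$ to $k$, the indices $i,j,m$ from $1$ to $n$, and $\alpha,\beta,\gamma$ from $1$ to $n+1$. Repeated indices are summed. We identify $\R^n$ with $\R^n\times\{0\}$.

\smallskip\noindent - Sections are smooth sections of $NK$. We write $j^2\psi=(\psi,\n\psi,\n^2\psi)$.

\smallskip\noindent - Constants $C,c>0$ may change from line to line. They, and the rates in $O(\cdot)$ and $o(1)$, may depend on $\Om,K,p$ and on the order $I$ of approximation. The parameter $\e$ is always small.

\smallskip\noindent - We use freely the maximum principle, the local $L^q$ and Schauder estimates for the Neumann problem \cite{adn}, and Weyl's law. After dilation by $1/\e$, the local estimates hold on unit balls with constants independent of $\e$. The other results we quote are stated in Subsections \ref{ss:jac} and \ref{ss:lim}.

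\section{Geometric background}\label{s:geom}

In this section we introduce Fermi coordinates and express in them the Jacobi operator.

\subsection{Fermi coordinates near $K$}

Let $E=NK\times[0,\infty)$, a bundle of half-spaces over $K$. For some $r_0>0$ the map
\[
(y,\xi)\mapsto \bar x+\xi_{n+1}\nu(\bar x),\qquad \bar x=\exp^{\pa\Om}_y(\xi'),
\]
identifies $\{|\xi|<3r_0\}\subseteq E$ with a neighborhood of $K$ in $\overline\Om$. We compute in finitely many charts, each given by coordinates $y_a$ on $K$ and an orthonormal frame of $NK$. A change of frame acts on $\xi'$ by an orthogonal matrix depending on $y$.

The function $\xi_{n+1}$ is the distance from $\pa\Om$. Its gradient $\pa/\pa\xi_{n+1}$ is a unit vector orthogonal to $\n y_a$ and $\n\xi_i$, and equals $\nu$ on $\pa\Om$. For a function independent of $\xi_{n+1}$, the Euclidean gradient and Laplacian agree on $\pa\Om$ with those of $\pa\Om$. Moreover
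\begin{equation}\label{fermi}
\la\n\xi_i,\n\xi_j\ra=\delta_{ij}+O(|\xi'|^2),\qquad \la\n\xi_i,\n y_a\ra=O(|\xi'|)\qquad\text{on }\pa\Om .
\end{equation}
Indeed, on $K$ the metric of $\pa\Om$ satisfies $g_{ij}=\delta_{ij}$ and $g_{ia}=0$. The rays in the variables $\xi'$ are geodesics, so on $K$ we also have $\n_{\pa_i}\pa_j=0$, and hence $\pa_mg_{ij}=0$. Inverting the matrix $g$ gives \eqref{fermi}.

\subsection{The Jacobi operator}\label{ss:jac}

Given a section $\Phi$, let $H_s$ be the mean curvature vector in $\pa\Om$ of $K_s=\{\xi=s\Phi(y)\}$. Minimality means that $H_0=0$. The Jacobi operator is the linearization of the mean curvature:
\begin{equation}\label{jac}
H_s=-s\,\J\Phi+O(s^2).
\end{equation}
It is the self-adjoint second order elliptic operator which represents the second variation of volume, see \cite{sim}. Non-degeneracy means that $\ker\J=0$. Thus $\J$ is a bijection on smooth sections, and
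\begin{equation}\label{jacinv}
\|\psi\|_{H^2(K)}\le C\|\J\psi\|_{L^2(K)} .
\end{equation}

\begin{lem}\label{l:geom}
Consider the coordinates $(y,\eta)$, where $\eta=\xi-s\Phi(y)$, and set $h^{\alpha\beta}=\la\n\eta_\alpha,\n\eta_\beta\ra$. Then $h^{\alpha,n+1}\equiv\delta_{\alpha,n+1}$, and on $K_s=\{\eta=0\}$ one has
\[
h^{ij}=\delta_{ij}+O(s^2),\qquad
\D\eta_m-\pa_{\eta_i}h^{im}+\tfrac12\pa_{\eta_m}h^{ii}=s(\J\Phi)_m+O(s^2).
\]
\end{lem}

\begin{proof}
The assertions on $h^{\alpha\beta}$ follow from $\n\eta_i=\n\xi_i-s(\pa_{y_a}\Phi_i)\n y_a$ and \eqref{fermi}. By smoothness in $(y,s)$, also $\pa_{y_a}h^{ij}=O(s^2)$ on $K_s$.

We now work in $\pa\Om$. The function $\eta_m$ vanishes on $K_s$, and the vectors $\n\eta_i$ form a normal frame of $K_s$ which is orthonormal up to $O(s^2)$. Therefore
\[
0=\D_{K_s}\eta_m=\D\eta_m-\n^2\eta_m(\n\eta_i,\n\eta_i)+\la H_s,\n\eta_m\ra+O(s^2).
\]
By the product rule,
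\[
\n^2\eta_m(\n\eta_i,\n\eta_i)=\la\n\eta_i,\n h^{im}\ra-\tfrac12\la\n\eta_m,\n h^{ii}\ra
=\pa_{\eta_i}h^{im}-\tfrac12\pa_{\eta_m}h^{ii}+O(s^2).
\]
The conclusion follows from \eqref{jac}.
\end{proof}

\section{Approximate solutions}\label{s:app}

In this section we solve \eqref{P} up to any power of $\e$. Points of $E$ are now written $(y,z)$, and $\pa_\alpha=\pa/\pa z_\alpha$.

\subsection{The limit problem}\label{ss:lim}

Our assumption on $p$ says that it is subcritical in $\R^{n+1}$. We use the following classical facts. Equation \eqref{w} has a unique positive radial solution $w\in H^1(\R^{n+1})$, see \cite{bl,kw}. As $r\to\infty$, $r^{n/2}e^rw(r)$ has a positive limit and $w'/w\to-1$, see \cite{gnn}. The kernel in $H^2(\R^{n+1})$ of
\[
\cL=-\D_z+1-W,\qquad W=pw^{p-1},
\]
is spanned by $\pa_1w,\dots,\pa_{n+1}w$, see \cite{kw,nt93}. Differentiating the ODE for $w$, one also gets $|\n^lw|\le C_lw$ for all $l$.

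From now on $\cL$ acts in $L^2(\R^{n+1}_+)$ with the Neumann condition. It is self-adjoint with essential spectrum $[1,\infty)$, and by even reflection its kernel is spanned by $\pa_1w,\dots,\pa_nw$. Let $P$ be the orthogonal projection onto the kernel. Let $G:L^2\to H^2$ be the bounded operator defined by
\[
\cL Gf=f-Pf,\qquad PGf=0,\qquad \pa_{n+1}Gf=0\ \text{ on }\{z_{n+1}=0\}.
\]
The operators $\cL,P,G$ commute with orthogonal transformations of $z'$, so they act fiber by fiber on functions on $E$. For a section $\psi$ and a function $f$ on $E$ we define a vector field $X_\psi$ and a section $\Pi f$ by
\[
X_\psi=\psi_i(y)\pa_i,\qquad (\Pi f)_m(y)=\frac1{c_0}\int_{\R^{n+1}_+}f(y,z)\,\pa_mw\,dz,\qquad c_0=\int_{\R^{n+1}_+}(\pa_1w)^2 .
\]
Then $Pf=X_{\Pi f}w$, and $\Pi f=0$ if $f$ is even in $z'$.

Let $\cS$ be the space of smooth functions $f$ on $E$ such that each derivative of $f$ in $(y,z)$, of any order $\ge0$, is bounded by $e^{-|z|}$ times a polynomial in $|z|$. Equivalently, each derivative of $f/w$ has polynomial growth.

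\begin{lem}\label{l:G}
$G$ maps $\cS$ into $\cS$.
\end{lem}

\begin{proof}
Let $f\in\cS$ and $g=Gf$. Then $\cL g=f-Pf\in\cS$. By elliptic regularity $y\mapsto g(y,\cdot)$ is smooth with values in every $H^l(\R^{n+1}_+)$, so $g$ is smooth and bounded. Choose $l\ge1$ with $|\cL g|\le C|z|^{l-1}e^{-|z|}$ for $|z|\ge1$. The function $b=|z|^le^{-|z|}$ satisfies the Neumann condition, and for large $|z|$ we have $W\le\frac12$ and
\[
\cL b=\big((2l+n)|z|^{-1}+O(|z|^{-2})\big)b\ge|z|^{l-1}e^{-|z|}.
\]
The maximum principle gives $|g|\le Cb$ for large $|z|$, and Schauder estimates give bounds of the same type for the derivatives in $z$. The same argument applies to the derivatives in $y$, which commute with $G$.
\end{proof}

\subsection{Properties of the approximate solutions}

Given $I\ge2$, sections $\Phi_0,\dots,\Phi_{I-2}$, and $w_1,\dots,w_I\in\cS$ satisfying the Neumann condition, we set
\[
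\Phi^\e=\sum_{l=0}^{I-2}\e^l\Phi_l,\qquad z=\frac\xi\e-\Phi^\e(y),\qquad v=w(z)+\sum_{l=1}^I\e^lw_l(y,z).
\]
Through the coordinates $(y,z)$ we identify functions on $E$ with functions near $K$ in $\overline\Om$. Let
\[
R=(\log\e)^2,\qquad\text{so that }\ \e R^l\to0\ \text{ and }\ e^{-R}=O(\e^l)\ \text{ for every }l .
\]
In particular $v/w\to1$ uniformly on $\{|z|\le2R\}$. Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and define
\[
\chi=\chi_0(|z|/R),\qquad U_\e=\chi v,\qquad V_\e=p\chi v^{p-1},\qquad L_\e=-\e^2\D+1-V_\e .
\]
Extended by zero, $U_\e$ and $V_\e$ are non-negative, uniformly bounded, and smooth in $(\e,x)$. Moreover $\pa_\nu U_\e=0$, and $V_\e-W\to0$ uniformly on $\{|z|\le2R\}$. The operator $L_\e$ is taken with the Neumann condition.

Finally, let $Y=\chi_0(|\xi|/r_0)\,\xi_\alpha\,\pa/\pa\xi_\alpha$. This is a smooth vector field on $\overline\Om$, tangent to $\pa\Om$ and independent of $\e$.

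\begin{pro}\label{p:app}
For every $I\ge2$ one can choose the $\Phi_l$ and the $w_l$, with $\Phi_0$ independent of $I$, so that the following properties hold.
\begin{enumerate}
\item[(a)] $\|-\e^2\D U_\e+U_\e-U_\e^p\|_\infty+\|V_\e-pU_\e^{p-1}\|_\infty\le C\e^{I+1}$.
\item[(b)] There is a linear map $B$ from sections to $\cS$ such that, for every section $\psi$,
\begin{gather*}
\Pi B\psi=\J\psi,\qquad |B\psi|\le Ce^{-|z|/2}|j^2\psi(y)|,\\
|L_\e(\chi X_\psi v)-\e^2\chi B\psi|\le C\e^3e^{-|z|/2}|j^2\psi(y)| .
\end{gather*}
\item[(c)] $\|\e\pa_\e V_\e+YV_\e\|_\infty\to0$, where $\pa_\e$ is taken at fixed $x\in\Om$.
\end{enumerate}
\end{pro}

\subsection{Proof of Proposition \ref{p:app}}

For a section $\Phi$, let $\D_{\e,\Phi}$ be the operator $\e^2\D$ written in the coordinates $y$ and $z=\xi/\e-\Phi(y)$.

\begin{lem}\label{l:exp}
For $\e|z|\le r_0$ and $j^2\Phi$ bounded one has
\[
\D_{\e,\Phi}=\D_z+\e A_1+\sum_{l=2}^I\e^lA_l(\Phi)+\e^{I+1}\tilde A(\e,\Phi).
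\]
Here $A_l$ and $\tilde A$ are differential operators of order at most two. Their coefficients are smooth functions of $(y,z,j^2\Phi(y))$ which, with all their derivatives, are bounded by polynomials in $|z|$, uniformly in $\e$. The operator $A_1$ does not depend on $\Phi$, and
\begin{equation}\label{proj}
\Pi A_1w=0,\qquad \Pi A_2(\Phi)w=\J\Phi+\Pi A_2(0)w .
\end{equation}
\end{lem}

\begin{proof}
We keep $s$ as an independent parameter, take $\eta$ as in Lemma \ref{l:geom}, and put $z=\eta/\e$. By the chain rule
\begin{equation}\label{chain}
\begin{aligned}
\e^2\D=h^{\alpha\beta}\pa_\alpha\pa_\beta&+\e\big[(\D\eta_\alpha)\pa_\alpha+2\la\n\eta_\alpha,\n y_a\ra\pa_\alpha\pa_{y_a}\big]\\
&+\e^2\big[\la\n y_a,\n y_b\ra\pa_{y_a}\pa_{y_b}+(\D y_a)\pa_{y_a}\big].
\end{aligned}
\end{equation}
The functions $h^{\alpha\beta}$ and the coefficients in the brackets depend smoothly on $(y,\e z,s\,j^2\Phi)$. Setting $s=\e$, Taylor's formula gives the expansion. For $\e=0$ the right-hand side of \eqref{chain} is $\D_z+O(s^2)$, by Lemma \ref{l:geom}. So every term containing $\Phi$ carries a factor $s^2$ or $\e s$, and $A_1$ is independent of $\Phi$.

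Now apply \eqref{chain} to $w$, which does not depend on $y$. Up to terms of third order in $(\e,s)$, the result is
\[
\D_zw+s^2e_0+\e\,e_1(s)+\e^2e_2,\qquad
e_1(s)=(\pa_{\eta_\gamma}h^{ij})|_{K_s}\,z_\gamma\,\pa_i\pa_jw+(\D\eta_\alpha)|_{K_s}\,\pa_\alpha w .
\]
Here $e_2$ is independent of $\Phi$. The function $e_0$ is a combination of the $\pa_i\pa_jw$ with coefficients depending on $y$, so it is even in $z'$ and $\Pi e_0=0$. From
\[
2\,\pa_mw\,\pa_i\pa_jw=\pa_i(\pa_mw\,\pa_jw)+\pa_j(\pa_mw\,\pa_iw)-\pa_m(\pa_iw\,\pa_jw)
\]
and an integration by parts we obtain
\[
\int_{\R^{n+1}_+}z_\gamma\,\pa_i\pa_jw\,\pa_mw=\frac{c_0}2\big(\delta_{\gamma m}\delta_{ij}-\delta_{\gamma i}\delta_{mj}-\delta_{\gamma j}\delta_{mi}\big).
\]
Hence, by Lemma \ref{l:geom},
\[
(\Pi e_1(s))_m=\big(\D\eta_m-\pa_{\eta_i}h^{im}+\tfrac12\pa_{\eta_m}h^{ii}\big)\big|_{K_s}=s(\J\Phi)_m+O(s^2).
\]
Since $A_1w=e_1(0)$ and $A_2(\Phi)w=e_0+e_1'(0)+e_2$, this proves \eqref{proj}.
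\end{proof}

\noindent$\bullet$ {\bf Step 1: Construction, and proof of (a)}

\smallskip\noindent
We expand $S=-\D_{\e,\Phi^\e}v+v-v^p$ in powers of $\e$ at fixed $(y,z)$, using Lemma \ref{l:exp} and writing $v^p=w^p(1+\sum\e^lw_l/w)^p$. All the coefficients belong to $\cS$. That of $\e^0$ vanishes by \eqref{w}. That of $\e$ is $\cL w_1-A_1w$, and by \eqref{proj} it vanishes for $w_1=GA_1w$. That of $\e^2$ is
\[
\cL w_2-A_2(\Phi_0)w-F_2,\qquad F_2=A_1w_1+\tfrac12p(p-1)w^{p-2}w_1^2 .
\]
By \eqref{proj} it vanishes if we choose
\[
\Phi_0=-\J^{-1}\Pi\big(A_2(0)w+F_2\big),\qquad w_2=G\big(A_2(\Phi_0)w+F_2\big).
\]
Define $B\psi=\frac{d}{d\tau}\big|_{\tau=0}A_2(\Phi_0+\tau\psi)w$. By Lemma \ref{l:exp}, $B$ has the first two properties in (b). Since $\Phi$ enters $\D_{\e,\Phi}$ only from the order $\e^2$ on, for $3\le l\le I$ the coefficient of $\e^l$ has the form
\[
\cL w_l-B\Phi_{l-2}-F_l ,
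\]
where $F_l\in\cS$ depends only on $w_1,\dots,w_{l-1}$ and $\Phi_0,\dots,\Phi_{l-3}$. It vanishes for
\[
\Phi_{l-2}=-\J^{-1}\Pi F_l,\qquad w_l=G(B\Phi_{l-2}+F_l).
\]
At each stage $w_l\in\cS$ by Lemma \ref{l:G}. As $\sum\e^l|w_l|/w\le\frac12$ for $|z|\le2R$, Taylor's formula now gives
\begin{equation}\label{S}
|S|+|\n_zS|\le C\e^{I+1}e^{-|z|/2}\qquad\text{for }|z|\le2R .
\end{equation}
The cutoff acts only where $|z|\ge R$. There $v$, its derivatives and $v^{p-1}$ are smaller than any power of $\e$. This proves (a).

\medskip\noindent$\bullet$ {\bf Step 2: Proof of (b)}

\smallskip\noindent
By the definition of $\D_{\e,\Phi}$,
\[
\D_{\e,\Phi^\e+\tau\psi}\big[v(y,z+\tau\psi(y))\big]=(\D_{\e,\Phi^\e}v)(y,z+\tau\psi(y)).
\]
Differentiating at $\tau=0$ and using the definition of $S$, we find
\[
(-\D_{\e,\Phi^\e}+1-pv^{p-1})X_\psi v=X_\psi S+\frac d{d\tau}\Big|_{\tau=0}\D_{\e,\Phi^\e+\tau\psi}\,v .
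\]
By \eqref{S} and Lemma \ref{l:exp}, the right-hand side is $\e^2B\psi+O(\e^3)e^{-|z|/2}|j^2\psi|$ for $|z|\le2R$. The additional terms due to the cutoff are supported in $\{|z|\ge R\}$ and bounded by $C(1+|z|)^Ce^{-|z|}|j^2\psi|$, so they are absorbed in the error.

\medskip\noindent$\bullet$ {\bf Step 3: Proof of (c)}

\smallskip\noindent
Near $K$ the derivation $\e\pa_\e+Y$ annihilates $y$ and $\xi/\e$, so it sends $z$ to $-\e\pa_\e\Phi^\e=O(\e)$. The function $V_\e$ is the product of the bounded factors $\chi_0(|z|/R)$, $W(z)$ and $(v/w)^{p-1}$. On $\{|z|\le2R\}$ the derivation sends them to $O(1/|\log\e|)$, $O(\e)$ and $O(\e R^C)$ respectively. This completes the proof. \qed

\section{Analysis of the linearized operator}\label{s:lin}

We fix $I\ge2$ and the functions given by Proposition \ref{p:app}. The goal of this section is the following result, in which the exponent $N+1$ does not depend on $I$.

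\begin{pro}\label{p:gap}
Let $\e_0>0$ be small, and let $\cG$ be the set of $\e\in(0,\e_0)$ such that $L_\e$ has no eigenvalue in $(-\e^{N+1},\e^{N+1})$. Then $|(0,\delta)\setminus\cG|\le C\delta^2$ for all $\delta\in(0,1)$.
\end{pro}

\subsection{Eigenfunctions with small eigenvalues}

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the scalar product and the norm of $L^2(E,dy\,dz)$, where $dy$ is the volume element of $K$. For a function $g$ on $E$, let $Dg$ be its gradient in $y$ when $z'$ is moved by parallel transport in $NK$. In a chart, $D_ag=\pa_{y_a}g+O(|z|)|\n_zg|$. Parallel transport is orthogonal, so $D$ commutes with $G$.

On $\Om$ we use the measure $d\mu=\e^{-n-1}dx$. On $\{|z|\le4R\}$ we have $|\xi|=O(\e R)=o(1)$. Hence, by \eqref{fermi}, uniformly on this set and for every function $g$,
\begin{equation}\label{metric}
d\mu=(1+o(1))\,dy\,dz,\qquad \e^2|\n g|^2=(1+o(1))\big(|\n_zg|^2+\e^2|Dg|^2\big).
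\end{equation}

Throughout this subsection we assume that
\begin{equation}\label{eig}
L_\e\phi=\lambda\phi,\qquad \pa_\nu\phi=0,\qquad|\lambda|\le\e^3,\qquad\int_\Om\phi^2d\mu=1,
\end{equation}
and we set $f=\chi\phi$, a smooth function with compact support in $E$. All estimates are uniform in $\phi$ and $\lambda$. Testing \eqref{eig} with $\phi$ gives $\int\e^2|\n\phi|^2d\mu\le C$. Testing it with $(1-\chi)^2\phi$ gives
\[
\int_\Om\big(\e^2|\n(\phi-f)|^2+(1-V_\e-\lambda)(\phi-f)^2\big)d\mu=\int_\Om\e^2|\n\chi|^2\phi^2d\mu\le CR^{-2}.
\]
Since $V_\e=o(1)$ where $\chi\ne1$, it follows that
\begin{equation}\label{loc}
\int_\Om\big(\e^2|\n(\phi-f)|^2+(\phi-f)^2\big)d\mu=o(1),\qquad \|f\|=1+o(1),\qquad\|\n_zf\|+\e\|Df\|\le C.
\end{equation}

\begin{lem}\label{l:rellich}
If \eqref{eig} holds, then
\[
\int_\Om\big(2\e^2|\n\phi|^2-\e(\pa_\e V_\e)\phi^2\big)d\mu=2\e^2\|Df\|^2+o(1).
\]
\end{lem}

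\begin{proof}
We multiply \eqref{eig} by $2Y\phi+\phi\dv Y$ and integrate by parts. There are no boundary terms, because $\pa_\nu\phi=0$ and $Y$ is tangent to $\pa\Om$. We get
\[
\int_\Om\Big(2\e^2\la\n_{\n\phi}Y,\n\phi\ra+\e^2\phi\,\la\n\phi,\n\dv Y\ra+(YV_\e)\phi^2\Big)d\mu=0 .
\]
The second term contributes $O(\e)$. By Proposition \ref{p:app} (c), the integral in the statement is therefore
\[
2\e^2\int_\Om\big(|\n\phi|^2-\la\n_{\n\phi}Y,\n\phi\ra\big)d\mu+o(1),
\]
and by \eqref{loc} we may replace $\phi$ with $f$ in this expression. Near $K$ we have $\n Y=d\xi_\alpha\otimes\pa/\pa\xi_\alpha+O(|\xi|)$, so
\[
\e^2\la\n_{\n f}Y,\n f\ra=|\n_zf|^2+o(1)\,\e^2|\n f|^2 .
\]
The conclusion follows from \eqref{metric}.
\end{proof}

\begin{lem}\label{l:osc}
If \eqref{eig} holds, then $\e\|Df\|\ge c>0$.
\end{lem}

\begin{proof}
We first use the non-degeneracy of $w$. Let $g=Gf$. Then $\|g\|+\|\n_zg\|\le C$ and $\|Dg\|\le C\|Df\|$. We test \eqref{eig} with $\chi_0(|z|/(2R))\,g$, which coincides with $g$ on the support of $f$. By \eqref{loc} we may replace $\phi$ with $f$, with an error $o(1)$. Using \eqref{metric} and $V_\e=W+o(1)$, we obtain
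\[
(\n_zf,\n_zg)+((1-W)f,g)+\e^2(Df,Dg)=o(1).
\]
The first two terms add up to $(f,\cL g)=\|f-Pf\|^2$. Hence
\begin{equation}\label{first}
\|f-Pf\|^2\le C\e^2\|Df\|^2+o(1).
\end{equation}

Next we use the non-degeneracy of $K$. Let $\psi=\J^{-1}\Pi f$. By \eqref{jacinv} we have $\|\psi\|_{H^2(K)}\le C$, and by Proposition \ref{p:app} (b)
\[
\|B\psi\|\le C,\qquad PB\psi=X_{\J\psi}w=Pf .
\]
The function $T=\chi X_\psi v$ satisfies the Neumann condition and is bounded in $L^2(d\mu)$. Therefore, again by Proposition \ref{p:app} (b),
\[
\e^2\int_\Om fB\psi\,d\mu+O(\e^3)=\int_\Om\phi\,L_\e T\,d\mu=\lambda\int_\Om\phi\,T\,d\mu=O(\e^3).
\]
We divide by $\e^2$ and then use \eqref{metric}, to find $(f,B\psi)=o(1)$. Since $(f,B\psi)=\|Pf\|^2+(f-Pf,B\psi)$, this gives
\begin{equation}\label{second}
\|Pf\|^2\le C\|f-Pf\|+o(1).
\end{equation}

Now $\|Pf\|^2+\|f-Pf\|^2=1+o(1)$. So \eqref{second} implies $\|f-Pf\|\ge c$, and \eqref{first} yields the conclusion.
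\end{proof}

\subsection{Proof of Proposition \ref{p:gap}}

Let $\lambda_1(\e)\le\lambda_2(\e)\le\dots$ be the eigenvalues of $L_\e$. Then $\kappa_l=\e^{-2}\lambda_l$ are the Neumann eigenvalues of $-\D+Q_\e$, where $Q_\e=\e^{-2}(1-V_\e)$. By the min-max formula they are locally Lipschitz in $\e$.

Let $\e$ be a point of differentiability of $\kappa_l$, and let $\phi_{\e'}$ be an eigenfunction for $\kappa_l(\e')$, normalized in $L^2(\Om)$. These functions are bounded in $H^1(\Om)$ for $\e'$ near $\e$. Along a sequence $\e'\to\e$, $\e'\neq\e$, they converge in $L^2(\Om)$ to a normalized eigenfunction $\phi$ for $\kappa_l(\e)$. By self-adjointness,
\[
(\kappa_l(\e')-\kappa_l(\e))\int_\Om\phi_{\e'}\phi\,dx=\int_\Om(Q_{\e'}-Q_\e)\phi_{\e'}\phi\,dx .
\]
This gives the Hellmann--Feynman formula $\kappa_l'=\int(\pa_\e Q_\e)\phi^2dx$. In terms of $\lambda_l$ it reads
\[
\e\lambda_l'(\e)=2\lambda_l-\int_\Om\big(2(1-V_\e)+\e\pa_\e V_\e\big)\phi^2dx=\int_\Om\big(2\e^2|\n\phi|^2-\e(\pa_\e V_\e)\phi^2\big)dx .
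\]
Applying Lemmas \ref{l:rellich} and \ref{l:osc} to $\e^{(n+1)/2}\phi$, we conclude that
\begin{equation}\label{speed}
\e\lambda_l'(\e)\ge c\qquad\text{for almost every }\e\in(0,\e_0)\text{ such that }|\lambda_l(\e)|\le\e^3,
\end{equation}
with $c>0$ independent of $l$.

Let now $\delta\le\e_0$ and $\tau=\delta^{N+1}$. Since $N\ge3$, we have $\tau\le\e^3$ for $\e\in(\delta/2,\delta)$. On this interval the Lipschitz function $\max\{-\tau,\min\{\lambda_l,\tau\}\}$ is non-decreasing by \eqref{speed}, and its derivative is at least $c/\delta$ almost everywhere on $\{|\lambda_l|<\tau\}$. Its total increase is at most $2\tau$, so
\[
\big|\{\e\in(\delta/2,\delta):|\lambda_l(\e)|<\tau\}\big|\le C\delta^{N+2}.
\]
As $V_\e$ is bounded, this set is empty unless the $l$-th Neumann eigenvalue of $-\D$ in $\Om$ is at most $C\delta^{-2}$. By Weyl's law there are at most $C\delta^{-N}$ such indices. Hence $|(\delta/2,\delta)\setminus\cG|\le C\delta^2$. Summing over dyadic intervals proves the claim for $\delta\le\e_0$, and for larger $\delta$ it suffices to increase $C$. \qed

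\section{Applications}\label{s:pf}

We now prove the main theorem, and then show that the translation in \eqref{profile} is needed.

\subsection{Proof of Theorem \ref{main}}

Set $M=\frac32N+1$ and $\sigma=\min\{1,p-1\}$. Fix $d>M/\sigma$ and an integer $I\ge d+M$. Let $\cG$ be the corresponding set from Proposition \ref{p:gap}, with $\e_0$ small enough for the arguments below, and let $\e\in\cG$.

\medskip\noindent$\bullet$ {\bf Step 1: Existence}

\smallskip\noindent
If $L_\e\varphi=g\in C(\overline\Om)$ and $\pa_\nu\varphi=0$, the local estimates on balls of radius $\e$ and the definition of $\cG$ give
\[
\|\varphi\|_\infty\le C\big(\e^{-N/2}\|\varphi\|_{L^2(\Om)}+\|g\|_\infty\big)\le C\e^{-M}\|g\|_\infty .
\]
The function $u=U_\e+\varphi$ solves $-\e^2\D u+u=u_+^p$, $\pa_\nu u=0$, if $\varphi$ is a fixed point of
\[
\mathcal F(\varphi)=L_\e^{-1}\Big[\big(\e^2\D U_\e-U_\e+U_\e^p\big)+\big((U_\e+\varphi)_+^p-U_\e^p-V_\e\varphi\big)\Big].
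\]
The function $t\mapsto t_+^{p-1}$ is $\sigma$-H\"older on bounded sets. So, by Proposition \ref{p:app} (a), the Lipschitz constant of $\mathcal F$ on the ball $\{\|\varphi\|_\infty\le\e^d\}$ of $C(\overline\Om)$ is at most $C\e^{-M}(\e^{d\sigma}+\e^{I+1})=o(1)$. Moreover $\|\mathcal F(0)\|_\infty\le C\e^{I+1-M}=o(\e^d)$. Thus $\mathcal F$ is a contraction of this ball, and we obtain a solution $u_\e$ with
\begin{equation}\label{close}
\|u_\e-U_\e\|_\infty\le\e^d .
\end{equation}
It is a classical solution by elliptic regularity, and it is not identically zero. By the maximum principle and Hopf's lemma it is positive in $\overline\Om$. Hence it is smooth and solves \eqref{P}.

\medskip\noindent$\bullet$ {\bf Step 2: Decay}

\smallskip\noindent
Let $\varrho$ be a smooth non-decreasing function of $|\xi|$, equal to $|\xi|$ for $|\xi|\le r_0$ and constant for $|\xi|\ge2r_0$, extended to $\overline\Om$ by this constant. It is comparable to $\dist(\cdot,K)$. Away from $K$ it satisfies $\pa_\nu\varrho=0$, $|\n\varrho|\le C$ and $|\D\varrho|\le C/\varrho$. By \eqref{close} there is $\Lambda\ge1$, independent of $\e$, such that $u_\e^{p-1}\le\frac12$ on $\{\varrho\ge\Lambda\e\}$. Let $b=\|u_\e\|_\infty e^{\kappa(\Lambda-\varrho/\e)}$. For a small fixed $\kappa>0$,
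\[
-\e^2\D b+\tfrac12b\ge\big(\tfrac12-C\kappa^2-C\kappa\big)b\ge0\ge-\e^2\D u_\e+\tfrac12u_\e\qquad\text{on }\{\varrho\ge\Lambda\e\},
\]
while $u_\e\le b$ on $\{\varrho\le\Lambda\e\}$. Testing with $(u_\e-b)_+$ we get $u_\e\le b$ in $\Om$, which proves \eqref{decay}.

\medskip\noindent$\bullet$ {\bf Step 3: The limit profile}

\smallskip\noindent
Take adapted coordinates at $q$ and let $\zeta$ stay in a bounded set. The point with coordinates $(0,\e\zeta)$ has $\xi=\e\zeta+O(\e^2)$, that is $z=\zeta-\Phi_0(q)+O(\e)$. So \eqref{close} gives \eqref{profile} locally uniformly. Within any fixed multiple of $\e$ from $q$, the function $u_\e$ is bounded above and below by positive constants. Schauder estimates then bound $\e^l|\n^lu_\e|$ there for every $l$, and the convergence holds in every $C^m_{loc}$. \qed

\subsection{The translation of the profile}

Let $(\rho,\theta,s)$ be cylindrical coordinates in $\R^3$ and let $K=\{\rho=1,\ s=0\}$. Let $\Om$ be a smooth bounded domain which near $K$ coincides with
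\[
\{\rho<r(s)\},\qquad r(s)=1+\tfrac12s^2+\tfrac16s^3 .
\]
Since $r'(0)=0$, $K$ is a closed geodesic of $\pa\Om$. The Gauss curvature along it is $-1$, so $\J=-\pa_\theta^2+1$ and $K$ is non-degenerate.

\begin{pro}\label{example}
For these $\Om$ and $K$ and any $p>1$, no sequence of solutions of \eqref{P} with $\e\to0$ satisfies both \eqref{decay} and, at every $q\in K$, \eqref{profile} with $\Phi_0(q)$ replaced by $0$.
\end{pro}

\begin{proof}
Suppose that $u=u_\e$ is such a sequence. By \eqref{decay} and elliptic estimates, $\e|\n u|$ satisfies a bound like \eqref{decay}, and $\e^2|\n^2u|\le C$. Put $t=1-\rho$, and let $X$ be the vector field $(1+t)(\pa_s+r'(s)\pa_\rho)$ multiplied by a cutoff equal to $1$ near $K$. It is tangent to $\pa\Om$, so multiplying the equation by $Xu$ we get
\begin{equation}\label{poh}
\int_\Om\e^2\la\n_{\n u}X,\n u\ra\,dx=\int_\Om\Big(\frac{\e^2|\n u|^2+u^2}2-\frac{u^{p+1}}{p+1}\Big)\dv X\,dx .
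\end{equation}
For a vector $e$ with orthonormal components $(e_\rho,e_\theta,e_s)$, we have near $K$
\begin{align*}
\la\n_eX,e\ra&=-r'e_\rho^2+\frac{(1+t)r'}\rho\,e_\theta^2+\big((1+t)r''-1\big)e_\rho e_s\\
&=s(e_\theta^2-e_\rho^2)+(s+t)e_\rho e_s+O(s^2+t^2)|e|^2 .
\end{align*}
In particular $\dv X=O(s^2+t^2)$. We write $(s,t)=\e(\zeta_1,\zeta_2)$ and divide \eqref{poh} by $\e^3$. By the exponential decay, integrating over a fixed neighborhood of $K$ in $\Om$,
\[
\int\Big[\zeta_1\big((\e\pa_\theta u)^2-(\pa_{\zeta_2}u)^2\big)-(\zeta_1+\zeta_2)\,\pa_{\zeta_1}u\,\pa_{\zeta_2}u\Big]d\theta\,d\zeta=O(\e).
\]
The range of $\zeta$ converges to $\R^2_+$. By the assumption and the bounds on the derivatives, $u\to w$ and $\n_\zeta u\to\n w$ for every $\theta$ and every $\zeta\in\R^2_+$. For each such $\zeta$, bounded convergence also gives
\[
\int_0^{2\pi}(\e\pa_\theta u)^2d\theta=-\int_0^{2\pi}(u-w)\,\e^2\pa_\theta^2u\,d\theta\longrightarrow0 .
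\]
We pass to the limit by dominated convergence. The terms which are odd in $\zeta_1$ integrate to zero, and we are left with
\[
0=\int_{\R^2_+}\zeta_1\,\pa_1w\,\pa_2w\,d\zeta=\int_{\R^2_+}\frac{\zeta_1^2\,\zeta_2}{|\zeta|^2}\,w'(|\zeta|)^2\,d\zeta .
\]
The last integral is positive, a contradiction.
\end{proof}

\end{document}
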